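\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{One Gate Suffices: A Short Proof that\\
Classic Nintendo Games are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aloupis, Demaine, Guo, and Viglietta
that generalized Mario, Donkey Kong, Legend of Zelda, Metroid, and Pok\'emon
games are NP-hard, and that the Donkey Kong Country games and several Zelda
games are PSPACE-complete. Besides one-way passages, our framework asks a game
for a single gadget: a gate that either of two buttons unlocks. One reduction,
directly from Turing machines, then proves NP-hardness. The same reduction
proves PSPACE-hardness if the gate locks again behind the player.
\end{abstract}

\section{Introduction}

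The \emph{reachability} problem for a video game asks whether the player can
get from the start of a given level to its goal. Aloupis, Demaine, Guo, and
Viglietta~\cite{Nintendo} studied it for five Nintendo franchises and proved
the following. (Here ``all'' refers to the games covered by their paper.)

\begin{theorem}\label{t:main}
Reachability is
\begin{enumerate}
\item[(a)] NP-hard in generalized Super Mario Bros.~1--3, The Lost Levels,
Super Mario World, Donkey Kong Country~1--3, all Legend of Zelda games, all
Metroid games, and all Pok\'emon role-playing games, and NP-complete in
Pok\'emon when Trainers are the only overworld elements;
\item[(b)] PSPACE-complete in generalized Donkey Kong Country~1--3 and in the
Zelda games A Link to the Past, Ocarina of Time, Majora's Mask, Oracle of
Seasons, The Minish Cap, and Twilight Princess.
\end{enumerate}
\end{theorem}

Their proof has two frameworks. One reduces from 3-SAT and needs Variable,
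Clause, and Crossover gadgets in each game. The other reduces from quantified
Boolean formulas and needs Doors and Crossovers. Several games are instead
handled by quoting hardness results for block-pushing puzzles.

Later work moved the Crossovers out of the games and into the frameworks. For
NP-hardness, Pilz~\cite{Pilz} did this with Linked Planar 3-SAT, whose hardness
he derived from Lichtenstein's theorem on Planar 3-SAT~\cite{Lichtenstein}. For
PSPACE-hardness, Ani et al.~\cite{Doors,Pulling} did it by adding a chain of
planar gadget simulations to the Door framework; see also~\cite{Lynch,Gizmos}.
Doors have also shown the Mario games above to be
PSPACE-hard~\cite{Mario,Thirteen}.

We replace both frameworks, together with these additions, by a Crossover that
fits on one line and a single machine simulation. There is no planar
satisfiability, there are no quantifier gadgets, and we quote no hardness result
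about games, gadgets, or puzzles. The work inside the games also shrinks. One
gadget serves all three Donkey Kong Country games, one statue serves all the
Zelda games in~(b), and the Pok\'emon gate is a single Trainer. Only Zelda~II is
treated outside the framework, by a one-paragraph reduction from Steiner trees.

Several ingredients are borrowed. Our Gate is the Clause gadget
of~\cite{Nintendo} with two literals, and its relocking form is the self-closing
door of~\cite{Doors}. Lemma~\ref{l:second} is the port-duplication trick
of~\cite{Doors,Pulling}. Lemma~\ref{l:cross} carries a signal across the
player's route by means of a fresh choice and a two-literal clause, an idea
found in Pilz's connectors~\cite{Pilz}. The simulation is the classical tiling
argument~\cite{Chlebus}, and obtaining PSPACE-hardness by making an NP-hardness
construction periodic goes back to Orlin~\cite{Orlin}. Individual gadgets are
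credited where they appear.

\paragraph{Membership in PSPACE.}
In the games of part~(b), a configuration has polynomial size, including any
random seed, and the next one is computable in polynomial time from the player's
move. Guessing the moves puts reachability in NPSPACE, which equals PSPACE by
Savitch's theorem.

\paragraph{Game model.}
We use the idealized model of~\cite{Nintendo}. The screen or room is as large
as the level, so nothing resets. There are no glitches, dying loses the game,
and the level specifies the player's equipment. Only the map is enlarged, except
that in Zelda~II the number of keys held is unbounded, as it is
in~\cite{Nintendo}. Each section lists the rules it relies on. The gadgets are
proved correct from those rules and have not been run in an emulator. In the
figures, \verb|#| is a wall and a dot is empty space.

\paragraph{Organization.}
Section~\ref{s:framework} presents the framework.
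Sections~\ref{s:mario}--\ref{s:pokemon} treat the five franchises in turn and
together prove Theorem~\ref{t:main}.

\section{A Framework for Platform Games}\label{s:framework}

\subsection{Gadgets}

\paragraph{One-way.}
The player can pass from the entrance to the exit, but never from the exit to
the entrance.

\paragraph{Gate.}
A Gate has four openings, in this cyclic order: an entrance, two
\emph{buttons}, and an exit. It starts out locked. A player who comes in at a
button may unlock the Gate, and can leave only by that button. A player who
comes in at the entrance cannot leave by a button, and can reach the exit if and
only if the Gate is unlocked. We always place a Gate between two One-ways, so
nobody comes in at its exit, and a player who enters a locked Gate has lost. We
use both mirror images of the Gate; all our implementations can be reflected
left to right.

\medskip
For NP-hardness, a One-way need only admit one passage, and a Gate need only
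work for one round: visits to its buttons, followed by one visit to its
entrance. We call the Gate \emph{relocking} if leaving by the exit always locks
it again, and both gadgets can be reused indefinitely. It does no harm if the
player can waste a button or jam a gadget, since this gives him no new way to
move.

\paragraph{Networks.}
We describe a level by a directed graph drawn in the plane. Its vertices are
\emph{junctions}, and its edges are \emph{lanes}, each of which begins and ends
with a One-way. A lane may pass through Gates. It may also \emph{carry a button},
meaning that a side corridor leads from the lane to that button. Unused buttons
are walled off. A network without crossings becomes a level of polynomial size:
draw it on a grid, and use rooms for junctions and corridors for curves, with
staircases where there is gravity.

Some games most naturally provide Gates with only one button.

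\begin{lemma}\label{l:second}
Suppose a game has One-ways and one-button Gates, and that either the Gates are
relocking or no One-way can be passed twice. Then it has two-button Gates, which
in the first case are relocking.
\end{lemma}

\begin{proof}
Take one-button Gates $G,R_1,R_2$, and attach the button of $G$ to a
junction~$Z$. For $i=1,2$, the $i$th new button is a loop of two lanes. The
first lane carries the button of $R_i$ and leads to~$Z$. The second leads from
$Z$ through $R_i$ back to the start of the loop. The corridor to the button of
$R_i$ runs inside the loop, so nothing crosses.

A player who takes either loop can unlock $G$ and return. He cannot return along
the other loop: either its Gate has never been unlocked, or the last trip around
that loop relocked the Gate or used up the lane.
\end{proof}

\subsection{Crossover}

\begin{lemma}\label{l:cross}
There is a crossing-free network with an upper and a lower entrance on the left,
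and an upper and a lower exit on the right, such that the first player to enter
can leave by the diagonally opposite exit and in no other way. If Gates are
relocking, the same holds for every later traversal.
\end{lemma}

\begin{proof}
The network runs from left to right as follows.
\[
\underset{0}{\binom{a}{b}}\;\;
\underset{1}{\binom{a\,c}{b\,d}}\;\;
\underset{2}{\binom{c}{e}}\;\; C\;A\;\;
\underset{3}{\binom{f}{e}}\;\; E\;\;
\underset{4}{\binom{g}{d}}\;\; D\;B\;\;
\underset{5}{\binom{g}{h}}\;\; G\;\;
\underset{6}{\binom{F}{H}}
\]
A capital letter is a Gate, and the same letter in lower case is a button for it.
Each numbered column consists of an upper and a lower lane. Column~0 holds the
entrances and column~6 the exits. Between consecutive columns the two lanes merge
into one, which passes through the Gates shown there and then forks.

Draw the button corridors of $A,C,F,G$ above the lanes, and those of $B,D,E,H$
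below. From left to right, their endpoints occur in the orders
\[
[\,a\,a\,[\,c\,c\,C\,]\,A\,]\;[\,f\,[\,g\,g\,G\,]\,F\,]
\qquad\text{and}\qquad
[\,b\,b\,[\,d\,[\,e\,e\,E\,]\,d\,D\,]\,B\,]\;[\,h\,H\,].
\]
The brackets nest, so no corridors cross.

A player who alternates between upper and lower lanes in columns $0,\dots,5$
unlocks the six middle Gates, and also $F$ if he entered below or $H$ if he
entered above. So he can leave by the opposite exit.

Conversely, consider any player who reaches column~6. He has passed all six
middle Gates.
\begin{itemize}
\item If $F$ is unlocked, he was above in column~3. To unlock $E$ he was
therefore below in column~2, to unlock $C$ he was above in column~1, and to
unlock $B$ he entered below.
\item If $H$ is unlocked, he was below in column~5. To unlock $G$ he was
therefore above in column~4, to unlock $D$ he was below in column~1, and to
unlock $A$ he entered above.
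\end{itemize}
So only the opposite exit can be open. He also passes through every Gate that he
has unlocked, so relocking Gates are all locked again when he leaves.
\end{proof}

\subsection{Framework for NP-hardness}

We reduce from nondeterministic Turing machines whose head \emph{sweeps} a tape
of $n$ cells, visiting cells $1,\dots,n$, then $n,\dots,1$, and so on. A
\emph{rule} $(q,x,y,q')$ allows the machine, in state $q$ and reading $x$, to
write $y$ and enter state~$q'$. The accepting state $q_*$ has a rule
$(q_*,x,x,q_*)$ for every symbol $x$, so accepting runs can be prolonged at will.

Every language in PSPACE has such a machine with $n$ polynomial in the input
length: mark the ends of the tape and the head position of an ordinary machine,
and simulate one of its steps every two sweeps. For a language in NP, a
polynomial number $r$ of sweeps suffices.

\begin{theorem}\label{t:np}
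Reachability is NP-hard in any game with One-ways and Gates.
\end{theorem}

\begin{proof}
Arrange \emph{stations} in $r$ rows and $n$ columns. Station $(j,i)$ represents
the visit to cell $i$ in sweep $j$, and the player goes through the stations in
that order, snaking down the rows. Before each station, and after the last one,
put a junction for every state. For every rule $\tau=(q,x,y,q')$, station $(j,i)$
contains a junction $\tau$ and the following lanes.
\begin{itemize}
\item For each rule $\sigma$ that writes $x$, a \emph{reading lane} leads from
the preceding junction $q$ to $\tau$, through a Gate
$\langle\sigma,\tau\rangle_{j,i}$.
\item For each rule $\rho$ that reads $y$, a \emph{writing lane} leads from
$\tau$ to the following junction $q'$, and carries a button for the Gate
$\langle\tau,\rho\rangle_{j+1,i}$.
\end{itemize}
In row~1, replace the reading lanes into $\tau$ by one plain lane if cell $i$
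initially holds $x$, and delete them otherwise. In row $r$, omit the buttons. The
start is the first junction of the initial state, and the goal is the last
junction~$q_*$.

Suppose the player reaches the goal. He visits one rule in each station, and the
lanes force the states of consecutive rules to match. If he visits $\tau$ in
station $(j,i)$ and $\rho$ in station $(j+1,i)$, then the Gate he passed on the
way to $\rho$ must be $\langle\tau,\rho\rangle_{j+1,i}$. Hence $\rho$ reads what
$\tau$ wrote, and his rules form an accepting run. Conversely, he can follow any
accepting run, always taking the writing lane of the rule that the run will next
apply to the same cell.

It remains to remove crossings. Draw each row in its own horizontal strip, with
all lanes monotone in the direction of the sweep, and join consecutive rows by
nested U-turns. Reading lanes occupy the first half of a station, and writing
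lanes the second half. Bend each reading lane so that its Gate touches the top of
the strip, and each writing lane so that its button corridor starts at the
bottom. Consecutive rows run in opposite directions, so the second half of
station $(j,i)$ lies above the first half of station $(j+1,i)$. Each button
corridor can thus run straight down to its Gate, crossing nothing. Lanes cross
only inside strips, where monotonicity prevents the player from visiting any
crossing twice. Replace these crossings using Lemma~\ref{l:cross}. In the
resulting network no lane can be repeated, and every button precedes its Gate, so
each gadget is used for at most one round.
\end{proof}

\subsection{Framework for PSPACE-hardness}

\begin{theorem}\label{t:pspace}
Reachability is PSPACE-hard in any game with One-ways and relocking Gates.
\end{theorem}

\begin{proof}
Build the same network with $r=3$, and close rows 2 and~3 into a loop. That is,
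add a lane from each state's junction at the end of row~3 to the same state's
junction at the start of row~2, and let the writing lanes of row~3 carry second
buttons for the Gates of row~2. Crossovers are now reusable, so any drawing will
do; route each lane next to the Gate whose button it carries.

When the player arrives at a station in row 2 or~3, at most one of its Gates is
unlocked, namely the one whose button he passed on his previous visit to that
column. This holds by induction, because he must pass through that Gate, which
relocks it. So, exactly as before, walks to the goal correspond to accepting
runs, now of any length.
\end{proof}

\section{Super Mario Bros.}\label{s:mario}

Mario runs and jumps through a side-view level of tiles. His jumps have bounded
height, so a long drop is a One-way. We keep him small, so that any harmful
contact kills him. An item block that he hits from below can release a Star on
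its upper side. The Star bounces around, lower than Mario can jump, until he
collects it, and then makes him invulnerable for a few seconds. A low corridor
packed with Firebars can be crossed only while invulnerable.

\begin{theorem}
Reachability is NP-hard in generalized Super Mario Bros.~1--3, The Lost Levels,
and Super Mario World.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:np}, we only need a Gate. We begin with the original game and
The Lost Levels, adapting the Clause gadget of~\cite{Nintendo}.
\begin{verbatim}
        ##########################
        #..........###############
     in ..........................  out
        #.......#####^^^^^^#######
        #.......#
        #.......#                     ?  item block with a Star
        #.......#                     ^  Firebars
        ##?###?##
        #...#...#
         b1  b2
\end{verbatim}
Each button is a closed pocket below an item block. A released Star stays in the
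pit, which Mario can jump out of. Arriving at the entrance, he can cross the
Firebars if and only if a Star is waiting for him. Long corridors between Gates
ensure that he cannot use it anywhere else. In Super Mario Bros.~3 and Super
Mario World, replace the Firebars by a floor of Munchers, which is likewise
deadly without a Star.

The American Super Mario Bros.~2 has different rules. Mario can uproot a bomb and
drop it onto breakable tiles. He jumps 5 tiles high unaided, and 8 tiles high
from the head of a Ninji, an enemy that hops in place. He can carry a Ninji, but
not through a tunnel one tile high. Again we adapt a Clause gadget
of~\cite{Nintendo}.

The Gate consists of two halls, one above the other, separated by a breakable
floor. Three shafts open into the ceiling of the upper hall, too high to reach
even with a Ninji. At the top of the first are the entrance and a Ninji. At the
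top of each of the others are a button and a bomb. The exit is 8 tiles above the
floor of the lower hall, far to the side of the breakable tiles. All four
openings are long tunnels one tile high, so nothing can be carried in or out.

From a button, Mario can bomb a hole in the floor. If he jumps down himself, he
is stuck, as he has no Ninji. From the entrance he can bring the Ninji down but
cannot get a bomb, so he reaches the exit if and only if there is already a hole.
\end{proof}

\section{Donkey Kong Country}\label{s:dkc}

These three games are also side-view platformers. An Automatic Barrel Cannon
catches the player and at once fires him along a fixed line. Such flights are
reusable One-ways, and they may cross each other. Zingers (Buzzes, in the third
game) fly back and forth along fixed segments at constant speed, ignoring
terrain. The player has one Kong and nothing to throw, so he cannot harm them and
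dies if he touches one.

Each game also has a \emph{lift}. By this we mean an object that the player can
move both ways along a hall but not out of it, that comes to rest near where he
leaves it, and that lets him reach otherwise inaccessible heights. We use the
objects that appear in the three Door gadgets of~\cite{Nintendo}.
\begin{itemize}
\item In the first game it is a Tire, which he can push and bounce on.
\item In the second it is a Hot Air Balloon hovering low over a row of Hot Air
Currents, which he can board, steer, and jump from.
\item In the third it is a Tracker Barrel, which repeatedly throws him upward and
follows him as he steers, until he enters another Barrel.
\end{itemize}

\begin{theorem}
Reachability is PSPACE-complete in generalized Donkey Kong Country~1--3.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:second} and Theorem~\ref{t:pspace}, we need a relocking Gate with
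one button. As in~\cite{Nintendo}, we separate paths by timing. A Zinger that
flies up and down above a spot, turning at that spot, visits it once per period.
Many such Zingers, with a common period and staggered phases, make the spot
deadly during any prescribed parts of the period, up to a constant switching
time. They occupy only the column above the spot. Doing this all along the floor
guards a whole hall.

Put a lift at the right end of a hall. Let the hall be safe during three
\emph{shifts} in each period, and deadly in between. Each shift has its own
entrance and exit. An entrance is a flight from a waiting room to the floor at
the left end of the hall. An exit is a flight from a Barrel that can be reached
only with the lift. Each of these six flights passes through its own guarded
spot, which is safe only during its shift and for one flight time before and
after. Make the gaps between shifts longer than two flight times. Then a player
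who takes entrance $k$ must leave by exit $k$ during the same shift, or die. The
shifts differ as follows.
\begin{center}
\begin{tabular}{cll}
Shift & Exit Barrel & Duration\\\hline
1 & above the left end & enough to fetch the lift from anywhere\\
2 & above the left end & a constant, enough to use a lift that is already there\\
3 & above the right end & enough to bring the lift there from anywhere
\end{tabular}
\end{center}
Fix the duration of shift~2 first. Then make the hall so long that the player
cannot reach its middle in that time. Finally choose the other durations.

The button is a trip through shift~1 and back to its waiting room. The way from
the Gate's entrance to its exit is a trip through shift~2 followed by a trip
through shift~3. The button lets the player bring the lift to the left end, after
which he can make both trips. Shift~3 forces him to leave the lift near the right
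end. From then on, as at the start, shift~2 is fatal until he visits the button.
\end{proof}

\section{The Legend of Zelda}\label{s:zelda}

In these games Link explores dungeons. Most of the series has \emph{ledges},
which he can jump down but not climb; \emph{statues} or similar heavy objects,
which he can push, and sometimes pull, but not pass; and \emph{pressure plates},
which hold a shutter open only while something stands on them. Bosboom et
al.~\cite{Zelda} list statues and plates in fourteen games: the six in
Theorem~\ref{t:main}(b), together with Oracle of Ages, Four Swords, The Wind
Waker, Four Swords Adventures, Phantom Hourglass, Spirit Tracks, Skyward Sword,
and A Link Between Worlds. They also proved PSPACE-completeness from these
elements, so only the proof of Theorem~\ref{t:statue} is new. We first treat the
three remaining games.

\subsection{NP-hardness}

\paragraph{Block pushing.}
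In the original game and in Link's Awakening, Link can push a block one tile onto
an empty tile, after which that block never moves again. The following gadgets
are in the spirit of the Lock of~\cite{Push}.

\begin{theorem}
Reachability is NP-hard in generalized Legend of Zelda and Link's Awakening.
\end{theorem}

\begin{proof}
We build a one-button Gate (left) and a One-way that cannot be passed twice
(right), and apply Lemma~\ref{l:second} and Theorem~\ref{t:np}. Capital letters
are blocks.
\begin{verbatim}
            # # # # #                # # # # # # # #
     button . . D . #                # # . D . # # #
            # # C . . out            # # . C z F . #
         in . . E . #             in . x B u # . # #
            # # # # #                # . # . # . # #
                                     # . . . # . # #
                                     # # # # # . # #
                                              out
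\end{verbatim}
From the button of the Gate, Link can push $D$ east. He gets no farther, since
$E$ is behind $C$. From the entrance he pushes $E$ east. He can then push $C$
north and leave if and only if $D$ has moved, and in that case $C$ seals off the
button.

To pass the One-way, Link walks around to $u$ and pushes $B$ west onto $x$. He
then goes north and pushes $D$ east, $C$ south, and $F$ east.

We claim that every passage leaves $B$ on $x$, which seals the entrance for good.
Link must step on $z$. He cannot first arrive there from the north, because
entering $D$'s tile from the west pushes $D$ onto the tile north of $z$. So he
arrives from $C$'s tile, and $C$ was pushed vertically. That push requires both
$u$ and $D$'s tile to be free of blocks. To move $D$, Link must have crossed
$B$'s tile. But $B$ can move only onto $u$ or $x$, so it is on $x$, as claimed.
Finally, an unused One-way cannot be entered from its exit, because $F$ cannot be
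pushed north.
\end{proof}

\paragraph{Zelda II.}
This side-view game has interchangeable keys, and locked doors that each consume
one key and then stay open. We use them much as in~\cite{Viglietta,Nintendo}, but
without one-way paths. We reduce from the rectilinear Steiner tree problem, which
is NP-complete in the strong sense~\cite{Steiner}: given an $N\times N$ grid
graph with $N$ in unary, a set $T$ of its vertices, and $k\le N^2$, is there a
connected subgraph with at most $k$ edges that contains~$T$?

\begin{theorem}
Reachability is NP-hard in generalized Zelda II.
\end{theorem}

\begin{proof}
Turn the vertices into rooms, and each edge into a corridor with one locked door.
Put $k+1$ keys in each room of $T$, and start Link in one of these rooms. From
there, a further corridor with $(k+1)|T|-k$ locked doors leads to the goal,
inside a face of the enlarged grid. If the subgraph exists, Link opens it with
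his first keys, collects all the others, and reaches the goal. Conversely, the
last corridor has more than $(k+1)(|T|-1)$ doors. So he must visit every room of
$T$, and he can spend at most $k$ keys on the edges.
\end{proof}

\subsection{PSPACE-completeness}

\begin{theorem}\label{t:statue}
Reachability is PSPACE-complete in generalized versions of the fourteen Zelda
games above.
\end{theorem}

\begin{proof}
Ledges are reusable One-ways. By Lemma~\ref{l:second} and
Theorem~\ref{t:pspace}, it suffices to check the following one-button relocking
Gate.
\begin{verbatim}
                    out
     # # # # # # # # 2 #
     # # # # # # # # . #        S  statue
     # . L . S . R . . #        R  plate for shutter 1
     # . # # # # # # . #        L  plate for shutter 2
     # . # # # # # # 1 #
     button          in
\end{verbatim}
From the button, Link can push the statue onto $R$, which unlocks the Gate. From
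the entrance, he can pass shutter~1 only if the statue is on $R$. He can then pass
shutter~2 only by moving it onto $L$, which locks the Gate again. His own weight
is useless, as the plates are far from the shutters.

The statue always separates the button from the other openings. Indeed, it could
leave its corridor only at a corner. If Link leaves it in the east corner,
shutter~1 stays closed, so he can never approach it from the south. If he leaves
it in the west corner, he is shut in between the two shutters.
\end{proof}

\section{Metroid}\label{s:metroid}

Samus is two tiles tall, and a long drop is a One-way for her. In the original
game she shoots straight up, or sideways from her upper tile. While on the ground
she can turn into the Morph Ball, which is one tile tall and can roll and fall,
but cannot jump or shoot. We give her no other item. Zoomers crawl around the
boundary of a solid body, die when shot, and drain her health on contact. Her
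health never exceeds 99.

\begin{theorem}
Reachability is NP-hard in generalized Metroid and its sequels.
\end{theorem}

\begin{proof}
We build a Gate and apply Theorem~\ref{t:np}. For the original game we adapt the
Clause gadget of~\cite{Nintendo}. Zoomers \verb|z| fill the channel around a
solid body \verb|=|, whose top is longer and whose legs are taller than drawn.
\begin{verbatim}
         in              out
     ####.################.####
     ##zzzzzzzzzzzzzzzzzzzzzz##
     ##z====================z##
     ##z=zzzzzzzzzzzzzzzzzz=z##
     ##z=z####.######.####z=z##
     ##zzz###...####...###zzz##
     ########...####...########
              b1     b2
\end{verbatim}
From either button, Samus can shoot every Zoomer as it passes overhead. She
cannot get into the horizontal channel above her, because she would have to morph
in mid-air. From the entrance she lands on top of the body, where her shots cannot
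hit any Zoomer, and she must roll to the exit. We make this stretch long enough
to kill her if the Zoomers are alive. If she rolls off either end she is stuck,
since reaching either long horizontal channel would again require morphing in
mid-air.

In the sequels, Samus may be able to morph in mid-air, aim downward, and jump off
walls. Our One-ways then drop through the middle of the ceiling of a tall, wide
room. For the Gate we use two rules of these games: some obstacles are removed
permanently by a shot, and a wide enough pool of lava or acid is fatal. Samus has
the Morph Ball and a long-range beam, but no bombs.
\begin{verbatim}
        ############.....................#
     in ...........#.....................#     B  obstacle
        ##########B......................#     ~  lava
        ##########.#~~~~~~~#.#~~~~~~~#.###
                 out        b1        b2
\end{verbatim}
The obstacle $B$ plugs the floor at the end of a long Morph Ball tunnel. Samus
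cannot shoot inside the tunnel, and has no line of fire to $B$ from its mouth.
(In three dimensions, bend the tunnel.) The buttons are perches at the right
height to shoot $B$ across the pools, which are too wide for her to cross. So she
can get from the entrance to the exit exactly when she has shot $B$ from a button,
and no other two openings are connected.
\end{proof}

\section{Pok\'emon}\label{s:pokemon}

The player walks on a grid among enemy Trainers, each of whom blocks his own tile
and watches a fixed number of tiles straight ahead. Another Trainer can block the
view. A Trainer who sees the player walks up to the adjacent tile and fights. The
player can also start the fight from a Trainer's side or back, in which case the
Trainer does not move. A defeated Trainer stays where he is and does nothing more.

We use \emph{weak} Trainers, who lose at no cost to the player, and \emph{strong}
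Trainers, who always win. They are built as follows, by a construction credited
in~\cite{Nintendo} to Istvan Chung. The player has one Ghost Pok\'emon, whose only
usable move makes it faint: Gastly with Self Destruct or, from Generation~III on,
Duskull with Memento. A weak Trainer has one faster Electrode that knows only Self
Destruct, which does not harm Ghosts. A strong Trainer has two slower Snorlaxes.

\begin{theorem}
Reachability is NP-hard in every generalized Pok\'emon role-playing game, and is
NP-complete when Trainers are the only overworld elements.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t:np} to the following Gate (left) and One-way (right). The
latter is essentially the Single-use path of~\cite{Nintendo}.
\begin{verbatim}
            b2                      in
        # # . # #                 # . # # # #
     b1 . . W # #                 # . S # # #
        # # x . . out             # p . W T #
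        # # y # #                 # . # . # #
        # # . # #                 # . . q # #
            in                    # # # r # #
                                       out
\end{verbatim}
In the Gate, the weak Trainer $W$ faces south and watches $x$ and $y$. From either
button, the player can defeat him where he stands. He then keeps the openings
apart, and leaves the way through $y$ and $x$ free. Otherwise he sees the player
at $y$, steps onto $x$, and blocks the way forever.

In the One-way, the weak Trainer $W$ watches the three tiles to his south. The
strong Trainer $S$ watches the one tile to his south, so the player cannot reach
$W$'s side. The strong Trainer $T$ faces west and would see as far as $p$, but $W$
blocks his view. Coming from the entrance, the player crosses $p$ safely. At $q$
he draws $W$ one step south, after which $T$ sees $p$ and there is no return. A
player who tries an unused One-way from the exit is seen at $r$, and $W$ blocks
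him at~$q$.

For membership in NP, note that each Trainer fights at most once. Between fights
the map does not change, so the player may follow a simple path. A fight has a
bounded number of states, so its outcome has a certificate of bounded length.
Hence every solvable level has a solution of polynomial size.
\end{proof}

\end{document}
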